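\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[The dual of Brown representability: a short proof]{A short proof of the dual of Brown representability for left--complete derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newcommand{\la}{\longrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\ima}{im}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ab}{\mathcal{A}b}
\newcommand{\opp}{^{o}}
\newcommand{\Prod}[1]{\mathrm{Prod}({#1})}
\newcommand{\Der}[1]{\mathbf{D}({#1})}
\newcommand{\Htp}[1]{\mathbf{K}({#1})}
\newcommand{\Htpi}[1]{\mathbf{K}_i({#1})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
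\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Modoi showed that the dual of Brown representability holds for the derived category of a
complete abelian category with an injective cogenerator, as soon as this derived category is left--complete.
We give a short proof which assumes no earlier representability theorem and uses no double complexes.
A homological product preserving functor is approximated by representable functors along a tower of length $\omega_1$.
The colimit preserves countable products, so it agrees with the given functor everywhere, and the last term of the tower
exhibits it as a direct summand of a representable functor.
\end{abstract}

\maketitle

\section*{Introduction}

Adjoints of triangulated functors are usually obtained from representability theorems. For right adjoints there is
a satisfactory theory, since Brown representability holds in every well--generated triangulated category \cite{N}.
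Left adjoints require the dual statement, about covariant functors which preserve products, and much less is known about it.
Modoi \cite{M} established this dual statement for a left--complete derived category $\Der\A$, where $\A$ is a complete
abelian category with an injective cogenerator. His theorem covers the derived category of quasi--coherent
sheaves on a quasi--compact separated scheme. The purpose of this note is to give a simpler proof of it, under the same hypotheses.

The proof in \cite{M} has two parts. In the first, Cartan--Eilenberg resolutions and their product totalizations
are used to present each complex as the homotopy limit of a tower whose layers are products of shifted injectives.
The second is the criterion \cite[Theorem 8]{MD}, by which such presentations imply representability. That criterion adapts
\cite{MP}. Its proof takes from Neeman \cite[Lemma 2.3]{NR} a solution object for each finite number of layers, passes to
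homotopy limits by comparing towers and their $\varprojlim^1$ sequences, and ends by invoking Heller's representability theorem \cite{H}.
The later criterion of \cite{MC} is also deduced from \cite[Theorem 8]{MD}. A construction of representing objects is given in
\cite[Appendix A]{OPS} under different hypotheses, namely an enhancement and a set of $0$-cocompact cogenerators.

We replace both parts by one observation. Given a homological product preserving functor $F$, the usual
process of killing kernels produces a tower $(X_\alpha)$ and a map $\varinjlim\T(X_\alpha,-)\to F$ which is
invertible on products of the chosen cogenerators. If the process is continued through all countable ordinals, then the colimit
\emph{preserves countable products}. The objects on which the map is invertible are then closed under homotopy limits for free.
In a left--complete derived category every object is reached from the injectives by cones and
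homotopy limits, and we never need to know in which order these operations are performed.

The individual devices are old. Killing kernels goes back to Brown \cite{Br}. Weak limits and the
splitting of idempotents are Heller's tools \cite{H}, and transfinite constructions appear in the representability proofs of Heller and
of Franke \cite{F}. Choosing the length of a sequence to be a large enough regular cardinal is the idea of the small object argument.
Bondal and Van den Bergh \cite{BV} and Rouquier \cite{Ro} approximate a functor by a sequence of representable functors and recognize it as a
summand of one of them, for categories generated in finitely many steps. Our Lemma \ref{gen} is a standard truncation argument
(compare \cite{BN} and \cite[Lemma 9]{MD}). What we add is the way these devices are combined in Theorem \ref{crit}, which we have not found in the literature.

\section{The main results}

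We first fix the terminology. As in \cite{M}, we work in a universe, with the axiom of choice, and sets and products are
small. The only category whose hom--sets are not assumed to be small is the derived category.

Let $\T$ be a triangulated category with products and with suspension $[1]$. We say that $\T\opp$ \emph{satisfies Brown representability}
if each homological functor $F:\T\to\Ab$ which preserves products is isomorphic to $\T(X,-)$ for some object $X$.
A \emph{homotopy limit} of a tower $Y_0\leftarrow Y_1\leftarrow\cdots$ is the first term of a triangle
\[\holim Y_n\la\prod_{n\in\N}Y_n\xrightarrow{1-\mathrm{shift}}\prod_{n\in\N}Y_n\la(\holim Y_n)[1].\]
We call a full triangulated subcategory of $\T$ \emph{countably closed} if it is closed under isomorphisms, direct factors and
countable products. Such a subcategory is closed under homotopy limits. For a set of objects $\CS$, we write $\Prod\CS$ for the
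class of direct factors of arbitrary products of objects of $\CS$.

Let $\A$ be a complete abelian category, with homotopy category of complexes $\Htp\A$ and derived category $\Der\A$.
An \emph{injective cogenerator} is an injective object $Q$ such that every object of $\A$ embeds in some power $Q^J$.
The category $\Der\A$ is \emph{left--complete} if it has products and every complex $Y$ is isomorphic in $\Der\A$ to $\holim Y^{\geq-n}$, where
\[Y^{\geq-n}=(\cdots\to0\to\ima d^{-n-1}\to Y^{-n}\to Y^{-n+1}\to\cdots).\]

\begin{thm}[{Modoi \cite[Theorem 1.1]{M}}]\label{main}
Suppose that $\A$ is a complete abelian category with an injective cogenerator and that $\Der\A$ is left--complete.
Then the hom--sets of $\Der\A$ are small, and $\Der\A\opp$ satisfies Brown representability.
\end{thm}

We obtain it from the following criterion, proved in the next section.

\begin{thm}\label{crit}
Let $\T$ be a triangulated category with products and small hom--sets, and let $\CS$ be a set of objects closed under $[1]$ and $[-1]$.
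If the only countably closed subcategory containing $\Prod\CS$ is $\T$ itself, then $\T\opp$ satisfies Brown representability.
\end{thm}

Before turning to the proofs we record two by--products, neither of which is needed for Theorem \ref{main}.
The first is the criterion on which \cite{M} relies.

\begin{cor}[{\cite[Theorem 8]{MD}}]
Let $\T$ be a triangulated category with products and small hom--sets, and let $\CS$ be a set of objects closed under shifts.
Suppose that each object is the homotopy limit of a tower $(Y_n)$ in which $Y_0$ and the cones of all connecting maps lie in $\Prod\CS$.
Then $\T\opp$ satisfies Brown representability.
\end{cor}

\begin{proof}
A countably closed subcategory containing $\Prod\CS$ contains each $Y_n$, by induction, and therefore contains $\holim Y_n$. Now apply Theorem \ref{crit}.
\end{proof}

The second concerns the full subcategory $\Htpi\A$ of $\Htp\A$ formed by the \emph{homotopically injective} complexes, those $E$ with
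$\Htp\A(N,E)=0$ for all acyclic $N$. We prove it at the end of the paper.

\begin{cor}[{\cite[Corollary 1.6]{M}}]\label{hinj}
Under the hypotheses of Theorem \ref{main}, every complex admits a quasi--isomorphism to a homotopically injective one, and
$\Htpi\A\to\Der\A$ is an equivalence.
\end{cor}

\section{Proof of Theorem \ref{main}}

Besides the elementary formalism of triangulated and derived categories, the proof uses three textbook facts.
\begin{itemize}
\item[(A)] In a triangulated category with countable products, idempotents split \cite[dual of Proposition 1.6.8]{N}.
\item[(B)] If $\A$ has enough injectives, every bounded below complex is quasi--isomorphic to a bounded below complex of injectives \cite[Lemma I.4.6]{Ha}.
\item[(C)] If $E$ is a bounded below complex of injectives, then $\Htp\A(X,E)\to\Der\A(X,E)$ is bijective for every complex $X$ \cite[Corollary 10.4.7]{W}.
\end{itemize}

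We begin with the criterion. Let $\T$ be a triangulated category with products and small hom--sets, and let $F:\T\to\Ab$ be homological and product preserving.
For $u:U\to V$ and $y\in F(U)$ we abbreviate $F(u)(y)$ to $u\cdot y$.

\begin{lem}\label{cone}
For each set $\U$ of objects of $\T$ there are an object $X$, an element $x\in F(X)$, and maps $\sigma(y):X\to U$,
one for every $U\in\U$ and $y\in F(U)$, such that
\[\sigma(y)\cdot x=y\qquad\text{and}\qquad u\,\sigma(y)=\sigma(u\cdot y)\]
for every map $u:U\to V$ with $V\in\U$. In particular, taking $u=0$, we have $\sigma(0)=0$.
\end{lem}

\begin{proof}
Let $P=\prod U$, indexed by the pairs $(U\in\U,\ y\in F(U))$, with projections $p_y$. Since $F$ preserves products, there is $z\in F(P)$ with
$p_y\cdot z=y$ for all these pairs. Let $P'=\prod V$, indexed by the pairs $(u:U\to V,\ y\in F(U))$ with $U,V\in\U$, and let $d:P\to P'$ have components
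$u\,p_y-p_{u\cdot y}$. Each component sends $z$ to $0$, so $d\cdot z=0$. Choose a triangle
\[X\stackrel{j}\la P\stackrel{d}\la P'\la X[1].\]
As $F$ is homological, $z=j\cdot x$ for some $x\in F(X)$. Put $\sigma(y)=p_yj$. The first identity follows from $j\cdot x=z$, and the second from $dj=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $F$ be as above and let $\omega_1$ be the first uncountable ordinal. By recursion on $\alpha\leq\omega_1$, let $(X_\alpha,x_\alpha,\sigma_\alpha)$ be given by
Lemma \ref{cone} for the set
\[\U_\alpha=\CS\cup\{X_\beta\mid\beta<\alpha\}.\]
For $\beta<\alpha$ put $f_{\beta\alpha}=\sigma_\alpha(x_\beta):X_\alpha\to X_\beta$. The identities of the lemma give $f_{\beta\alpha}\cdot x_\alpha=x_\beta$ and
\begin{equation}\label{key}
u\,f_{\beta\alpha}=\sigma_\alpha(u\cdot x_\beta)\qquad\text{for all }u:X_\beta\to U\text{ with }U\in\U_\alpha.
\end{equation}
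The case $u=f_{\gamma\beta}$ reads $f_{\gamma\beta}f_{\beta\alpha}=f_{\gamma\alpha}$, so the $X_\alpha$ form an inverse system. Set $X=X_{\omega_1}$ and consider
\[G=\varinjlim_{\alpha<\omega_1}\T(X_\alpha,-)\stackrel{\rho}\la\T(X,-)\stackrel{\varphi}\la F,\]
where $\rho$ is induced by the maps $f_{\alpha\omega_1}$ and $\varphi(v)=v\cdot x_{\omega_1}$. The composite $\theta=\varphi\rho$ sends the class of
$u:X_\alpha\to Y$ to $u\cdot x_\alpha$. We claim that $\theta$ is an isomorphism.

First let $Y=\prod_iS_i$ be an arbitrary product of objects of $\CS$. An element $(y_i)$ of $F(Y)=\prod_iF(S_i)$ is the image of the map $X_0\to Y$ with components
$\sigma_0(y_i)$, so $\theta_Y$ is surjective. If $u=(u_i):X_\beta\to Y$ has $u\cdot x_\beta=0$, then \eqref{key} gives
$u_if_{\beta,\beta+1}=\sigma_{\beta+1}(0)=0$ for every $i$. Hence $uf_{\beta,\beta+1}=0$, the class of $u$ vanishes, and $\theta_Y$ is injective.

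Next, $G$ is homological, because filtered colimits of abelian groups are exact. It also preserves countable products: the canonical map
\[\varinjlim_{\alpha<\omega_1}\prod_{n\in\N}\T(X_\alpha,Y_n)\la\prod_{n\in\N}\varinjlim_{\alpha<\omega_1}\T(X_\alpha,Y_n)\]
is bijective, since countably many ordinals below $\omega_1$ have an upper bound below $\omega_1$. The functor $F$ has the same two properties.
By the five lemma, the objects $Y$ such that $\theta_{Y[k]}$ is invertible for all $k\in\Z$ therefore form a countably closed subcategory.
It contains $\Prod\CS$ by the previous paragraph, so it is $\T$. This proves the claim.

Thus $\rho\theta^{-1}$ is a section of $\varphi$, and $F$ is a direct summand of $\T(X,-)$. By the Yoneda lemma, $F$ is the image of $\T(e,-)$ for an
idempotent $e:X\to X$. By (A), $e$ splits through some object $X'$, and then $F\cong\T(X',-)$.
\end{proof}

It remains to check the hypothesis of the criterion for a derived category. From now on $\A$ is as in Theorem \ref{main}, with injective cogenerator $Q$.
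Consider a family of complexes of injectives which all vanish below the same degree. Their degreewise product is their product in $\Htp\A$, and it is again a
bounded below complex of injectives. So (C) shows that
\begin{equation}\label{prod}
\text{the degreewise product of such a family is its product in }\Der\A.
\end{equation}

\begin{lem}\label{gen}
A countably closed subcategory $\CL$ of $\Der\A$ which contains the injective objects of $\A$ is equal to $\Der\A$.
\end{lem}

\begin{proof}
Let $E$ be a bounded below complex of injectives. For $n\in\N$, let $E_n$ be the quotient complex obtained by replacing the entries in degrees $>n$ by zero.
It is a finite extension of shifts of injectives, so $E_n\in\CL$. By \eqref{prod}, the degreewise product $\prod_nE_n$ lies in $\CL$ too. Now the sequence of complexes
\[0\la E\la\prod_{n\in\N}E_n\xrightarrow{1-\mathrm{shift}}\prod_{n\in\N}E_n\la0\]
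is split exact in each degree $i$. Indeed, with $m=\max(i,0)$, the right hand map is the endomorphism $(a_n)\mapsto(a_n-a_{n+1})$ of $\prod_{n\geq m}E^i$. Its kernel is the
diagonal, and it has the section $(b_n)\mapsto(-\sum_{m\leq k<n}b_k)$. The resulting triangle shows that $E\in\CL$.

By (B), $\CL$ contains all bounded below complexes. By left--completeness, every complex is a homotopy limit of these, so it lies in $\CL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The objects $Y$ such that $\Der\A(X,Y)$ is small for all $X$ form a countably closed subcategory, by the long exact sequences of a triangle and the universal property of products.
It contains the injectives by (C). Hence $\Der\A$ has small hom--sets, by Lemma \ref{gen}.

Put $\CS=\{Q[k]\mid k\in\Z\}$. Each injective object of $\A$ is a direct factor of a power $Q^J$, and by \eqref{prod} this power is also a product in $\Der\A$.
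So the injectives belong to $\Prod\CS$, and Lemma \ref{gen} shows that Theorem \ref{crit} applies.
\end{proof}

\begin{rem}
Left--completeness was used only through the existence of products and the fact that each object is isomorphic to a homotopy limit of bounded below complexes.
No condition on the connecting maps is needed. This matters, because the layers of the tower $(Y^{\geq-n})$ are shifts of the cohomology objects of $Y$, which
need not lie in $\Prod\CS$. It is asked in \cite[Remark 1.7]{M} whether representability can be deduced from the easy argument for the existence
of homotopically injective resolutions. Lemma \ref{gen} is an argument of that kind, as the next proof shows, and Theorem \ref{crit} makes it sufficient.
\end{rem}

\begin{proof}[Proof of Corollary \ref{hinj}]
The bijection in (C) holds for every homotopically injective complex $E$ (see \cite[\S1]{Sp}). As $\Htpi\A$ is triangulated and closed under products in $\Htp\A$,
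it follows that $\Htpi\A\to\Der\A$ is fully faithful, exact and product preserving. Idempotents split in $\Htpi\A$ by (A), so the essential image is countably closed.
It contains the injectives, hence it is $\Der\A$ by Lemma \ref{gen}. Finally, an isomorphism $Y\to E$ in $\Der\A$ with $E\in\Htpi\A$ comes from a map of complexes,
by the same bijection, and this map is a quasi--isomorphism.
\end{proof}

\end{document}
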